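\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf The stochastic logarithmic Schr\"odinger equation\\[3pt]
via a single $L^2$ estimate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\noindent{\small{\bf Abstract.} We give a short proof of the theorem of Barbu, R\"ockner and Zhang on global well-posedness and moment bounds, in the energy space, for the logarithmic Schr\"odinger equation with linear multiplicative noise. The main observation is that every function of finite energy lies in a weighted Sobolev space, with a Lipschitz weight, which embeds into the energy space. The theorem then follows from one linear $L^2$ estimate, without any evolution equation for the entropy. The coefficients of the noise need only be bounded and Lipschitz.}
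\end{quote}

\section{Introduction and main result}

The logarithmic Schr\"odinger equation
\begin{equation}\label{det}
 i\partial_t u+\Delta u+u\log|u|^2=0,\qquad t>0,\ \xi\in\R^d,
\end{equation}
goes back to Bia\l ynicki-Birula and Mycielski \cite{BM76}, who arrived at the logarithm by requiring that independent subsystems evolve independently. This note deals with its stochastic version
\begin{equation}\label{eq}
\begin{aligned}
 i\,dX&=\Delta X\,dt+\lambda X\log|X|^2dt-i\mu X\,dt+iX\,dW,\qquad t\in(0,T),\\
 X(0)&=x,
\end{aligned}
\end{equation}
in any dimension $d\ge1$ and for any $\lambda\in\R$. The noise and the damping term are
\[
 W(t,\xi)=\sum_{j=1}^n\phi_j(\xi)\beta_j(t),\qquad
 \mu=\frac12\sum_{j=1}^n|\phi_j|^2,\qquad \phi_j=\mu_je_j,
\]
with $n<\infty$, $\mu_j\in\mathbb C$ and $e_j:\R^d\to\R$. The $\beta_j$ are independent real Brownian motions with respect to a normal filtration $(\mathscr F_t)$ on $(\Omega,\mathscr F,\PP)$. Noise of this form models continuous measurement of a quantum system \cite{BG09}.

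The nonlinearity is not Lipschitz near zero. Cazenave and Haraux \cite{CH80} found a one-sided substitute, Lemma \ref{lem-g}$(ii)$ below, on which the Cauchy theory of \eqref{det} rests. Cazenave \cite{C83} described the energy space in terms of an Orlicz space. Hayashi \cite{H18} and Hayashi and Ozawa \cite{HO} constructed solutions as limits of Cauchy sequences in $L^2_{loc}$, and obtained the Orlicz bound from conservation of energy. If the datum has a finite spatial moment, a polynomial weight can be used instead \cite{GLN10,CG18}.

Equation \eqref{eq} was solved in the energy space by Barbu, R\"ockner and Zhang \cite{BRZ17}. They pass to a random equation for $e^{-W}X$, treat its linear part by Doi's theory \cite{D96}, and solve a regularized problem in $H^1$ by iterating over stopping times. They then prove an It\^o formula for a regularized entropy, and identify a weak limit by maximal monotonicity. Cui and Sun \cite{CS23} avoid the rescaling and prove strong convergence of the approximations. However, they require $(1+|\xi|)^\alpha x\in L^2$ for some $\alpha>0$, which excludes part of the energy space. Zhu and Zhai \cite{ZZ24} reach the whole energy space for jump noise, again by estimating the entropy of the approximations.

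We show that the entropy estimate can be dispensed with. For each datum $x$ of finite energy we construct a Lipschitz function $b$ such that $bx\in L^2$ and $e^{-b^2}\in L^1$. The last condition makes $\|bu\|_{L^2}$ control the Orlicz norm of $u$. Since $b$ is Lipschitz, $\|bX\|_{L^2}$ obeys the same linear estimate as the mass. Applied to difference quotients and to differences of solutions, that estimate also gives the $H^1$ bound, convergence of the approximations, and uniqueness. The only equation we solve directly has globally Lipschitz coefficients on $L^2$.

Several ingredients are borrowed. The cut-off arguments for uniqueness and convergence are those of \cite{CH80,H18,HO}, used in a stochastic setting in \cite{ZZ24}. Carles, Hayashi and Ozawa \cite{CHO} propagate Sobolev regularity for \eqref{det} by comparing a solution with its translates. Bounding an entropy by a moment is a classical device of kinetic theory. What we have not found in the literature is the weight adapted to the datum (Lemma \ref{lem-b}), and the resulting reduction of the theorem to Proposition \ref{prop-lin}.

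We keep the notation of \cite{BRZ17}. Functions are complex valued, $\langle u,v\rangle=\int u\bar v\,d\xi$, $|u|_2$ is the norm of $L^2=L^2(\R^d)$, and $|u|_{H^1}^2=|u|_2^2+|\nabla u|_2^2$. The convex increasing function
\[
 N(s)=\begin{cases}-s^2\log s^2,&0\le s\le e^{-3},\\ 3s^2+4e^{-3}s-e^{-6},&s\ge e^{-3},\end{cases}
\]
defines the Orlicz space $V=\{u\in L^1_{loc}:N(|u|)\in L^1\}$, with norm
\[
 \|u\|_V=\inf\Big\{c>0:\int N(|u|/c)\,d\xi\le1\Big\}.
\]
The energy space is $U=H^1\cap V$, with $\|u\|_U=|u|_{H^1}+\|u\|_V$. We use two standard facts about it: $U$ is a separable reflexive Banach space, and $C_c^\infty$ is dense in it. Both come from the doubling property of $N$ and of its conjugate; see \cite[Section 2]{C83} and \cite[Chapter 8]{A75}. In particular $U'=H^{-1}+V'$ is a separable space of distributions. By Pettis' theorem, measurability in $U$ or $U'$ can be checked against test functions. Finally, put
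\[
 g(u)=u\log|u|^2,\quad g(0)=0,\qquad q=2+\frac2d .
\]
Then $q\le4$, and $H^1\subset L^q$ both on $\R^d$ and on a cube.

\begin{definition}\label{def}
A solution of \eqref{eq} is an adapted process $X$ with continuous paths in $L^2$ such that $X\in L^p(\Omega\times(0,T);U)$ and $g(X)\in L^{p'}(\Omega\times(0,T);U')$ for all $p\ge3$, and such that almost surely, for all $t\in[0,T]$,
\begin{equation}\label{int}
 X(t)=x-\int_0^t\big(i\Delta X+i\lambda g(X)+\mu X\big)\,ds+\int_0^tX\,dW\qquad\text{in }U',
\end{equation}
the last term being an It\^o integral.
\end{definition}

This is \cite[Definition 1.1]{BRZ17}. (The factor $i$ in front of $\lambda$, dictated by \eqref{eq}, is missing from the integral equation in the arXiv version.) Our standing assumption on the noise is
\begin{itemize}
\item[(H$_0$)] {\it $e_1,\dots,e_n$ are bounded and Lipschitz.}
\end{itemize}
Hypothesis (H) of \cite{BRZ17} requires, in addition, bounded derivatives of all orders and decay of $\nabla e_j$ at infinity. The following statement therefore contains \cite[Theorem 1.2]{BRZ17}.

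\begin{theorem}\label{thm}
Assume {\rm(H$_0$)}, and let $x\in U$ and $0<T<\infty$. Then \eqref{eq} has exactly one solution $X$ in the sense of Definition \ref{def}. For every $p\ge2$ it satisfies
\begin{align}
 &\E\,\|X\|^p_{L^\infty(0,T;U)}<\infty,\label{b1}\\
 &\E\,\big\|X\log|X|^2\big\|^p_{L^\infty(0,T;U')}<\infty,\label{b2}\\
 &\E\,\Big\|e^{W}\frac{d}{dt}\big(e^{-W}X\big)\Big\|^p_{L^\infty(0,T;U')}<\infty.\label{b3}
\end{align}
\end{theorem}

Section \ref{sec-lin} contains the linear estimate. In Section \ref{sec-app} we truncate the logarithm, construct the weight and bound the approximate solutions. Section \ref{sec-proof} completes the proof, and two routine computations are given in the Appendix. Constants $C$ may depend on the data of the problem and on $p$, but never on the parameters $k,l,h,R$ introduced below.

\section{Linear equation}\label{sec-lin}

Let $Z$ be an adapted process with continuous paths in $L^2$ and deterministic initial value. Suppose that, when tested against functions in $C_c^\infty$,
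\begin{equation}\label{lin}
 dZ=(-i\Delta Z-iF-\mu Z+f_0)\,dt+\sum_{j=1}^n(\phi_jZ+f_j)\,d\beta_j .
\end{equation}
Here $F,f_0,\dots,f_n$ are progressively measurable. The paths of $F$ and $f_0$ lie in $L^1(0,T;L^2_{loc})$, and those of $f_1,\dots,f_n$ in $L^2(0,T;L^2_{loc})$. The term $F$ will carry the nonlinearity, and we assume that
\begin{equation}\label{one}
 |\im(F\bar Z)|\le2|\lambda|\,|Z|^2\qquad\text{a.e. on }\Omega\times(0,T)\times\R^d.
\end{equation}
Write $[\Delta,a]u=2\nabla a\cdot\nabla u+u\Delta a$.

\begin{proposition}\label{prop-lin}
Let $a$ be a smooth real function with $a$, $\nabla a$, $\Delta a$ bounded, and suppose that $aF\in L^1(0,T;L^2)$ almost surely. Then for $p\ge2$
\[
 \E\sup_{t\le T}|aZ(t)|_2^p\le C|aZ(0)|_2^p
 +C\,\E\int_0^T\Big(\big|[\Delta,a]Z\big|_2^p+\sum_{j=0}^n|af_j|_2^p\Big)dt,
\]
where $C$ depends only on $p,T,\lambda,n$ and $\max_j|\phi_j|_{L^\infty}$.
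\end{proposition}

\pf{Proof.} We may assume that the right-hand side is finite. The process $aZ$ satisfies \eqref{lin} and \eqref{one} with $aF$, $af_0+i[\Delta,a]Z$ and $af_j$ in place of $F$, $f_0$ and $f_j$, $j\ge1$. So it is enough to treat $a=1$.

In this case every coefficient in \eqref{lin} except $\Delta Z$ takes values in $L^2$, and the equation holds in $H^{-2}$. The product rule for $\langle Z(t),e^{-it\Delta}v\rangle$, $v\in H^4$, shows that $e^{it\Delta}Z(t)$ is an It\^o process in $L^2$. Its coefficients are those of \eqref{lin}, with the Laplacian removed and $e^{it\Delta}$ applied. Since $e^{it\Delta}$ is unitary, It\^o's formula in a Hilbert space \cite[Chapter 4]{DZ} gives
\begin{align*}
 d|Z|_2^2={}&\Big(2\im\langle F,Z\rangle+2\re\langle f_0-\mu Z,Z\rangle+\sum_{j=1}^n|\phi_jZ+f_j|_2^2\Big)dt\\
 &+2\sum_{j=1}^n\re\langle\phi_jZ+f_j,Z\rangle\,d\beta_j .
\end{align*}
Put $r=|Z|_2^2+\sum_{j=0}^n|f_j|_2^2$. By \eqref{one} the drift is at most $Cr$. The quadratic variation grows at a rate at most $C|Z|_2^2\,r$. Let $\tau$ be the first time that $|Z|_2\ge M$, and let $S(t)=\sup_{s\le t\wedge\tau}|Z(s)|_2^p$, a bounded process. The Burkholder--Davis--Gundy, Young and H\"older inequalities yield
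\begin{align*}
 \E S(t)&\le C|Z(0)|_2^p+C\,\E\Big(\int_0^{t\wedge\tau}r\,ds\Big)^{p/2}
 +C\,\E\Big[S(t)^{1/2}\Big(\int_0^{t\wedge\tau}r\,ds\Big)^{p/4}\Big]\\
 &\le\frac12\E S(t)+C|Z(0)|_2^p+C\int_0^t\E S(s)\,ds+C\,\E\int_0^T\sum_{j=0}^n|f_j|_2^p\,ds .
\end{align*}
Apply Gronwall's lemma and let $M\to\infty$. \eop

\section{Approximating equation}\label{sec-app}

For $k\in\mathbb N$ let
\[
 L_k(u)=\max\{-k,\min\{k,\log|u|^2\}\},\qquad g_k(u)=uL_k(u).
\]
The following properties are checked in the Appendix.

\begin{lemma}\label{lem-g}
There are numbers $\eta_k\to0$ such that, for all $u,v\in\mathbb C$:

$(i)$ $|g_k(u)-g_k(v)|\le(k+2)|u-v|$;

$(ii)$ $\big|\im\big((g_k(u)-g_k(v))\overline{(u-v)}\big)\big|\le2|u-v|^2$, and the same holds for $g$;

$(iii)$ $|g(u)|\le C(1+|u|^{q/2})$ and $|g_k(u)-g(u)|\le\eta_k(1+|u|^{q/2})$.
\end{lemma}

Consider the equation
\begin{equation}\label{app}
 dX_k=\big(-i\Delta X_k-i\lambda g_k(X_k)-\mu X_k\big)dt+X_k\,dW,\qquad X_k(0)=x.
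\end{equation}
Apart from the generator $-i\Delta$, its coefficients are globally Lipschitz on $L^2$. Picard iteration \cite[Chapter 7]{DZ} therefore gives a unique adapted mild solution with paths in $C([0,T];L^2)$, and this solution satisfies \eqref{app} against test functions.

Call $b:\R^d\to[0,\infty)$ {\it admissible} if it is $1$-Lipschitz and $e^{-b^2}\in L^1$. This section proves the following bound.

\begin{proposition}\label{prop-app}
For each $x\in U$ there is an admissible $b$ such that, for all $p\ge2$,
\begin{equation}\label{unif}
 \sup_k\,\E\sup_{t\le T}\big(|X_k(t)|_{H^1}^p+|bX_k(t)|_2^p\big)<\infty .
\end{equation}
\end{proposition}

\subsection{$H^1$ estimate}

\begin{lemma}\label{lem-h1}
For $p\ge2$ we have $\E\sup_{t\le T}|X_k(t)|_{H^1}^p\le C|x|_{H^1}^p$.
\end{lemma}

\pf{Proof.} Proposition \ref{prop-lin} with $a=1$, $Z=X_k$, $F=\lambda g_k(X_k)$ and all $f_j=0$ gives
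\[
 \E\sup_{t\le T}|X_k|_2^p\le C|x|_2^p .
\]
Next, for $h\in\R^d\setminus\{0\}$ let $D_hu=(u(\cdot+h)-u)/|h|$. The process $Z=D_hX_k$ satisfies \eqref{lin} with
\[
 F=\lambda D_h\big(g_k(X_k)\big),\qquad f_0=-X_k(\cdot+h)D_h\mu,\qquad f_j=X_k(\cdot+h)D_h\phi_j\quad(j\ge1).
\]
Condition \eqref{one} is Lemma \ref{lem-g}$(ii)$, and (H$_0$) gives $|f_j|_2\le C|X_k|_2$ for $0\le j\le n$. Since $|D_hx|_2\le|\nabla x|_2$, the proposition yields
\[
 \E\sup_{t\le T}|D_hX_k|_2^p\le C|x|_{H^1}^p .
\]
Let $h\to0$ along a sequence on the $m$-th coordinate axis. For every $u\in L^2$ we have $|\partial_mu|_2\le\liminf|D_hu|_2$, with the value $+\infty$ allowed. Fatou's lemma finishes the proof. \eop

\subsection{Weighted estimate}

The next lemma says that $U$ is the union, over admissible $b$, of the spaces $\{u\in H^1:bu\in L^2\}$. We write $\log^+=\max\{\log,0\}$.

\begin{lemma}\label{lem-b}
$(i)$ For every $x\in U$ there is an admissible $b$ with $bx\in L^2$.

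$(ii)$ If $b$ is admissible, then $b(\xi)\to\infty$ as $|\xi|\to\infty$, and
\begin{equation}\label{orl}
 \|u\|_V\le1+|e^{-b^2}|_{L^1}+7|u|_2^2+|bu|_2^2\qquad\text{for all }u\in L^2 .
\end{equation}
\end{lemma}

\pf{Proof.} From the definition of $N$,
\begin{equation}\label{N}
 \big|N(s)-s^2\log^+(1/s^2)\big|\le7s^2,\qquad s\ge0 .
\end{equation}

$(i)$ For $z\in\mathbb Z^d$ let $Q_z=z+[0,1)^d$ and
\[
 m_z=e^{-|z|}+\int_{Q_z}\big(|x|^2+|\nabla x|^2\big)d\xi .
\]
These numbers are positive and summable. Define
\[
 b(\xi)=\inf_{z\in\mathbb Z^d}\Big(\sqrt{\log^+(1/m_z)}+|\xi-z|\Big).
\]
This function is $1$-Lipschitz. It is admissible, because
\[
 e^{-b(\xi)^2}\le\sup_z m_ze^{-|\xi-z|^2}\le\sum_zm_ze^{-|\xi-z|^2}\in L^1 .
\]
On $Q_z$ we have $b^2\le2\log^+(1/m_z)+2d$. Moreover, where $x\ne0$, the inequality $\log^+s\le d\,s^{1/d}$ gives
\[
 \log^+\frac1{m_z}\le\log^+\frac1{|x|^2}+d\Big(\frac{|x|^2}{m_z}\Big)^{1/d}.
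\]
Sobolev's inequality on the unit cube gives $\int_{Q_z}|x|^{2+2/d}d\xi\le Cm_z^{1+1/d}$. Hence
\[
 \int_{Q_z}b^2|x|^2d\xi\le2\int_{Q_z}|x|^2\log^+\frac1{|x|^2}\,d\xi+Cm_z .
\]
The sum over $z$ is finite by \eqref{N}.

$(ii)$ The integral of $e^{-b^2}$ over the unit ball centred at $\xi$ tends to $0$ as $|\xi|\to\infty$. It is at least a fixed multiple of $e^{-(b(\xi)+1)^2}$, so $b(\xi)\to\infty$. Next, for $s>0$,
\[
 s^2\log^+(1/s^2)\le s^2b^2+s^2\log^+\big(e^{-b^2}/s^2\big)\le s^2b^2+e^{-b^2}.
\]
With \eqref{N} this gives $\int N(|u|)d\xi\le|e^{-b^2}|_{L^1}+7|u|_2^2+|bu|_2^2$. Finally, $\|u\|_V\le1+\int N(|u|)d\xi$, since $N$ is convex and $N(0)=0$. \eop

\pf{Proof of Proposition \ref{prop-app}.} Take $b$ from Lemma \ref{lem-b}$(i)$. Let $\psi\ge0$ be smooth, supported in the unit ball and of integral one, and put $a_R=\psi*\min\{b,R\}$. Then
\[
 |a_R-\min\{b,R\}|\le1,\qquad|\nabla a_R|\le1,\qquad|\Delta a_R|\le|\nabla\psi|_{L^1}.
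\]
In particular $|[\Delta,a_R]u|_2\le C|u|_{H^1}$. Proposition \ref{prop-lin} with $a=a_R$, $Z=X_k$, $F=\lambda g_k(X_k)$ and all $f_j=0$, together with Lemma \ref{lem-h1}, gives
\[
 \E\sup_{t\le T}|a_RX_k|_2^p\le C|(b+1)x|_2^p+C|x|_{H^1}^p .
\]
Since $\min\{b,R\}\le a_R+1$, we obtain \eqref{unif} by monotone convergence as $R\to\infty$. \eop

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

We need a quantitative form of the known fact \cite[Lemma 2.6]{C83} that $g$ maps $U$ into $U'$.

\begin{lemma}\label{lem-dual}
For all $u\in U$ we have $\|g(u)\|_{U'}\le C(1+\|u\|_U^2)$.
\end{lemma}

\pf{Proof.} For $s,t>0$,
\[
 st|\log s^2|\le s^2|\log s^2|+t^2|\log t^2|+2t^2 .
\]
This is clear if $t\le s$. If $t>s$, it follows from $|\log s^2|\le|\log t^2|+2t/s$. Also $s^2|\log s^2|\le N(s)+Cs^q$. Since $\int N(|w|)d\xi\le1$ on the unit ball of $U$, we conclude that $\int|g(w)||v|\,d\xi\le C$ for $w,v$ in that ball. For general $u\ne0$ write $u=cw$ with $c=\|u\|_U$, and use $g(cw)=c\,g(w)+(c\log c^2)\,w$. \eop

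\pf{Proof of Theorem \ref{thm}.} Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. For $R\ge1$ put $\chi_R=\chi(\cdot/R)$, so that
\begin{equation}\label{comm}
 |[\Delta,\chi_R]u|_2\le CR^{-1}|u|_{H^1}.
\end{equation}
Let $b$ be the weight of Proposition \ref{prop-app}.

\medskip\noindent{\it Convergence.} The difference $Z=X_k-X_l$ satisfies \eqref{lin} and \eqref{one} with $Z(0)=0$, $f_1=\dots=f_n=0$ and
\[
 F=\lambda\big(g_k(X_k)-g_k(X_l)\big),\qquad f_0=-i\lambda\big(g_k(X_l)-g_l(X_l)\big).
\]
By Lemma \ref{lem-g}$(iii)$, $|\chi_Rf_0|_2^2\le C(\eta_k+\eta_l)^2(R^d+|X_l|_{H^1}^q)$. We estimate $\chi_RZ$ by Proposition \ref{prop-lin} and \eqref{comm}, and $(1-\chi_R)Z$ by means of the weight. In view of \eqref{unif}, for large $R$,
\[
 \E\sup_{t\le T}|X_k-X_l|_2^2\le C(\eta_k+\eta_l)^2R^d+CR^{-2}+C\Big(\inf_{|\xi|\ge R}b(\xi)\Big)^{-2}.
\]
Let $k,l\to\infty$ and then $R\to\infty$, using Lemma \ref{lem-b}$(ii)$. It follows that $X_k$ converges in $L^2(\Omega;C([0,T];L^2))$ to a continuous adapted process $X$. Passing to a subsequence, we may assume that $X_k\to X$ in $C([0,T];L^2)$ almost surely.

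\medskip\noindent{\it The bounds \eqref{b1} and \eqref{b2}.} The functionals $|u|_{H^1}$ and $|bu|_2$ are lower semicontinuous on $L^2$. By Fatou's lemma, \eqref{unif} holds for $X$ as well, for every $p\ge2$. Now \eqref{b1} follows from \eqref{orl}, and \eqref{b2} from Lemma \ref{lem-dual}. In particular $X$ has the integrability required in Definition \ref{def}.

\medskip\noindent{\it The equation.} Test \eqref{app} against $v\in C_c^\infty$, and let $K=(0,T)\times\operatorname{supp}v$. The linear terms, including the It\^o integral, converge in probability, uniformly in $t$. By Lemma \ref{lem-g}$(iii)$ and $q/2\le2$, we have $g_k(X_k)-g(X_k)\to0$ in $L^1(K)$ almost surely. The function $g$ is continuous and grows at most quadratically, so it acts continuously from $L^2(K)$ to $L^1(K)$. Thus also $g(X_k)\to g(X)$ in $L^1(K)$, and \eqref{int} holds when tested against $v$. By \eqref{b1} and \eqref{b2}, both sides of \eqref{int} are continuous $U'$-valued processes. Letting $v$ run through a countable set dense in $U$, we obtain \eqref{int}.

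\medskip\noindent{\it The bound \eqref{b3}.} Put $\widehat\mu=\mu+\frac12\sum_j\phi_j^2$. It\^o's product rule, justified in the Appendix, shows that $e^{-W}X$ is absolutely continuous in $U'$ and that
\begin{equation}\label{resc}
 e^{W}\frac d{dt}\big(e^{-W}X\big)=-i\Delta X-i\lambda g(X)-\widehat\mu X\qquad\text{for a.e. }t .
\end{equation}
Hence \eqref{b3} follows from \eqref{b1} and \eqref{b2}.

\medskip\noindent{\it Uniqueness.} Let $X$ and $Y$ be any two solutions. Then $Z=X-Y$ satisfies \eqref{lin} and \eqref{one} with $Z(0)=0$, $F=\lambda(g(X)-g(Y))$ and all $f_j=0$. Lemma \ref{lem-g}$(iii)$ gives
\[
 |\chi_RF|_2\le C\big(R^{d/2}+|X|_{H^1}^{q/2}+|Y|_{H^1}^{q/2}\big),
\]
which is almost surely integrable in time. By Proposition \ref{prop-lin} and \eqref{comm},
\[
 \E\sup_{t\le T}|\chi_RZ|_2^2\le CR^{-2}\,\E\int_0^T|Z|_{H^1}^2dt .
\]
The last expectation is finite by Definition \ref{def}. Letting $R\to\infty$ shows that $X$ and $Y$ are indistinguishable. \eop

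\section{Appendix}

\pf{Proof of Lemma \ref{lem-g}.} The case $v=0$ is immediate, so by symmetry let $0<|v|\le|u|$. Write
\[
 g_k(u)-g_k(v)=(u-v)L_k(u)+v\big(L_k(u)-L_k(v)\big).
\]
The second term has modulus at most $2|v|\log(|u|/|v|)\le2|u-v|$. The first is $u-v$ times a real number of modulus at most $k$. This proves $(i)$ and $(ii)$ for $g_k$, and $(ii)$ for $g$ follows as $k\to\infty$.

The continuous function $|g(u)|/(1+|u|^{q/2})$ tends to $0$ both as $u\to0$ and as $|u|\to\infty$. Moreover $|g_k-g|\le|g|$ everywhere, and $g_k=g$ when $e^{-k}\le|u|^2\le e^k$. This gives $(iii)$. \eop

\pf{Proof of \eqref{resc}.} Multiplication by a function in $W^{1,\infty}$ is bounded on $H^1$ and on $V$, hence also on $H^{-1}$, $U$ and $U'$. The map $\theta\mapsto\exp(-\sum_j\theta_j\phi_j)$ is smooth from $\R^n$ to the Banach algebra $W^{1,\infty}$. By \eqref{int} and Lemma \ref{lem-g}$(iii)$, $\chi_RX$ is an It\^o process in $H^{-1}$. We can therefore apply It\^o's formula, on the Hilbert space $\R^n\times H^{-1}$, to $e^{-W}\chi_RX$. We have
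\[
 de^{-W}=e^{-W}\Big(-dW+\frac12\sum_j\phi_j^2\,dt\Big),
\]
and the cross variation contributes $-e^{-W}\sum_j\phi_j^2\chi_RX\,dt$. The stochastic integrals cancel. Since $R$ is arbitrary, almost surely for all $t$,
\[
 e^{-W(t)}X(t)=x-\int_0^te^{-W}\big(i\Delta X+i\lambda g(X)+\widehat\mu X\big)ds
\]
as distributions. By \eqref{b1} and \eqref{b2} the integrand belongs to $L^\infty(0,T;U')$ almost surely. The identity thus holds in $U'$, and \eqref{resc} follows. \eop

\end{document}
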